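# Colliding Aharonov–Bohm poles of arbitrary flux: explicit eigenvalue asymptotics and convergent expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet eigenvalues of a planar Aharonov–Bohm operator when any number of poles, with arbitrary fluxes, collide at an interior point. We compute the leading terms explicitly, with power remainders that are uniform in the configuration. This includes integer total flux, where sharp asymptotics were known only for two half-flux poles in special positions. For self-similar collisions we also prove complete convergent expansions and describe the splitting of multiple eigenvalues.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a bounded connected open set containing $0$. Write $z=re^{i\theta}$ and $D_r=\{|z|<r\}$. Fix fluxes $\alpha_1,\dots,\alpha_n\in(0,1)$ and put $S=\sum\alpha_j$. For a configuration $a=(a_1,\dots,a_n)$ of distinct points of $\Omega$, let $|a|=\max|a_j|$ and let $H_a$ be the Friedrichs extension of
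$$\Big(-i\nabla+\sum_j\alpha_j\nabla\arg(z-a_j)\Big)^2\quad\text{on }C_c^\infty(\Omega\setminus\{a_1,\dots,a_n\}).$$
Its eigenvalues are $\lambda_1(a)\le\lambda_2(a)\le\cdots$. Changing a flux by an integer is a gauge transformation, so $\alpha_j\in(0,1)$ is no restriction. Complex conjugation replaces every $\alpha_j$ by $1-\alpha_j$ and preserves the spectrum.

Let $H_0$ be the operator with a single pole of flux $S$ at $0$. If $S\in\mathbb Z$, it is gauge equivalent to the Dirichlet Laplacian. Léna [Le] proved that $\lambda_N(a)\to\lambda_N(0)$ as $|a|\to0$.

### Known results

Let $\lambda_*=\lambda_N(0)$ be simple, with a normalized eigenfunction $u$ vanishing to order $k$ at $0$.

**Integer total flux.** For two poles of flux $\frac12$ at $\pm\varepsilon$ and $u(0)\neq0$, Abatangelo, Felli and Léna [AFL1] proved
$$\lambda_N(a)-\lambda_*=\frac{2\pi |u(0)|^2}{|\log\varepsilon|}(1+o(1)).\tag{1}$$
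For the same poles and $u(0)=0$, the leading term was found in symmetric domains in [AFHL, AFL2]. Felli, Noris, Ognibene and Siclari [FNOS] removed the symmetry when the poles move along a nodal tangent or a nodal bisector. For other even numbers of half-flux poles, they express the variation through an $\varepsilon$-dependent minimization problem. Their blow-up method does not determine its asymptotics; see also the recent discussion in [FRS].

**Non-integer total flux.** Felli, Noris and Siclari [FNS], extending [FNOS], proved $\lambda_N(\varepsilon b)-\lambda_*=C\varepsilon^{2k}+o(\varepsilon^{2k})$. The constant $C$ is defined by a minimization problem. They show that $C\ne0$ for certain configurations with $S\in\frac12+\mathbb Z$.

**Related work.** Double eigenvalues are treated in [AF] for one moving half-flux pole. In the whole plane, Christiansen, Datchev and Yang [CDY] obtained convergent low-energy resolvent expansions. For integer total flux these involve a capacity-like constant. They compute it in symmetric examples and state that they know no general technique for computing it. Scattering by two nearby poles was computed by Riemann–Hilbert methods in [BMO, Bo].

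### What is new

1. Theorem 1 gives explicit asymptotics for all $n$, all fluxes and all vanishing orders, uniformly in the configuration. In particular, it extends (1) to every system with integer total flux and improves the error from $o(1/|\log\varepsilon|)$ to $O(\varepsilon)$. The constant of [CDY] is computed for every configuration.
2. Theorem 2 gives complete convergent expansions.
3. Theorem 3 gives the splitting of multiple eigenvalues, under an explicit nondegeneracy condition.
4. Corollary 4 solves the two-pole problem in closed form, for every direction and all opposite fluxes.
5. Corollary 5 shows that the constant of [FNS] is nonnegative whenever $2S\notin\mathbb Z$, and determines exactly when it vanishes.

Several ideas come from elsewhere. The spaces $\mathcal B,\tilde{\mathcal B}$ below are spaces of Aharonov–Casher zero modes [AC], or of twisted holomorphic forms [DM]. From the theory of small holes I borrow the summation of logarithms [WHK], analyticity in several small parameters [DLM], and the filtration of an eigenspace by vanishing order [ALM].

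## 2. Results

### 2.1 Sections and leading terms

Multiplication by $\exp(i\sum\alpha_j\arg(z-a_j))$ turns $H_a$ into $-\Delta$ acting on multivalued functions with monodromy $e^{2\pi i\alpha_j}$ about $a_j$. We call these *$a$-sections*.

For $r>|a|$ we use the branches $\arg(z-a_j)=\theta+\operatorname{Arg}(1-a_j/z)$. In that region, $a$-sections and $0$-sections are the same objects: Fourier series in
$$e_\mu=e^{i\mu\theta},\qquad \mu\in S+\mathbb Z.$$
The index $\mu$ always runs over this set. Terms with $\mu=0$ are absent if $S\notin\mathbb Z$.

Fix an eigenvalue $\lambda_*=\lambda_N(0)=\dots=\lambda_{N+m-1}(0)$ of multiplicity $m$, with eigenspace $E$. By separation of variables, each $u\in E$, viewed as a $0$-section, has near $0$ the form
$$u=\sum_\mu c_\mu r^{|\mu|}\mathcal J_{|\mu|}(\lambda_*r^2)e_\mu,\qquad \mathcal J_s(\zeta)=\sum_{l\ge0}\frac{(-\zeta/4)^l}{l!\,(s+1)\cdots(s+l)}.\tag{2}$$
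For $u\neq0$, its *order* is $k=\min\{|\mu|:c_\mu\ne0\}$ and its *leading term* is $\sum_{|\mu|=k}c_\mu r^ke_\mu$.

A *harmonic polynomial* is a finite sum $h=\sum c_\mu r^{|\mu|}e_\mu$. We write
$$h=c_0+f+\bar g,\qquad f=\sum_{\mu>0}c_\mu z^\mu,\qquad g=\sum_{\mu<0}\bar c_\mu z^{|\mu|}.$$

### 2.2 The coefficients

Put $\Pi=\prod(z-a_j)^{\alpha_j}$ and $\tilde\Pi=\prod(z-a_j)^{1-\alpha_j}$. With $P,Q$ denoting polynomials, define
$$\mathcal B=\{Q/\Pi:\deg Q<S-1\},\qquad \tilde{\mathcal B}=\{P/\tilde\Pi:\deg P<n-S-1\}.$$
These finite-dimensional spaces, possibly zero, consist of the quotients that are $o(1/z)$ at infinity. We give them the $L^2(\mathbb C)$ norm.

For a Laurent series at infinity, let $\operatorname{res}$ denote the coefficient of $z^{-1}$ and $[\,\cdot\,]_+$ the polynomial part. Define $\eta_f\in\mathcal B$ and $\xi_g\in\tilde{\mathcal B}$ by the finite linear systems
$$\int_{\mathbb C}\eta\,\bar\eta_f=\pi\operatorname{res}(f\eta)\quad(\eta\in\mathcal B),\qquad \int_{\mathbb C}\xi\,\bar\xi_g=\pi\operatorname{res}(g\xi)\quad(\xi\in\tilde{\mathcal B}).$$
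With $\omega_f=[\tilde\Pi f']_+/\tilde\Pi$, set
$$T_a(h)=4\|\eta_f\|^2+4\|\xi_g\|^2+8\operatorname{Re}\Big(\pi\operatorname{res}(g\omega_f)-\lim_{R\to\infty}\int_{D_R}\omega_f\bar\xi_g\Big).\tag{3}$$
We shall see that this is the quadratic form of a Hermitian form $T_a(h,h')$.

Suppose now that $S\in\mathbb Z$. Let $\eta_\infty=Q/\Pi$, where $Q$ is the unique monic polynomial of degree $S-1$ such that $\int\eta_\infty\bar\eta=0$ for all $\eta\in\mathcal B$. Define $\xi_\infty=P/\tilde\Pi$ likewise, with degree $n-S-1$ and the space $\tilde{\mathcal B}$. Set
$$\ell_a(h)=c_0+\operatorname{res}(f\eta_\infty)+\overline{\operatorname{res}(g\xi_\infty)},\qquad \log\kappa(a)=\lim_{R\to\infty}\Big(\log R-\frac1{2\pi}\int_{D_R}|\eta_\infty|^2\Big).\tag{4}$$
We call $\kappa(a)$ the *magnetic capacity*. We shall see that $0<\kappa(a)\le|a|$.

If $h,h'$ are homogeneous of degrees $k,k'$, scaling gives
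$$T_{\varepsilon b}(h,h')=\varepsilon^{k+k'}T_b(h,h'),\qquad \ell_{\varepsilon b}(h)=\varepsilon^k\ell_b(h),\qquad \kappa(\varepsilon b)=\varepsilon\kappa(b).$$

Let $R^\perp(\lambda)$ be the resolvent of $H_0$ on $E^\perp$, extended by zero on $E$. For $S\in\mathbb Z$, the regular part of its kernel at the origin is
$$\rho(\lambda)=\lim_{z,w\to0}\big(2\pi R^\perp(\lambda;z,w)+\log|z-w|\big).$$
It is analytic near $\lambda_*$ and real for real $\lambda$.

Finally, put $\tau=1$ if $2S\in\mathbb Z$, and $\tau=\operatorname{dist}(2S,\mathbb Z)$ otherwise.

### 2.3 Theorems

**Theorem 1.** *Let $\lambda_*$ be simple, with a normalized eigenfunction $u$ of order $k$ and leading term $h$. The following hold as $|a|\to0$, uniformly over all configurations.*

*(i) If $S\notin\mathbb Z$, then $\lambda_N(a)-\lambda_*=T_a(h)+O(|a|^{2k+\tau})$.*

*(ii) If $S\in\mathbb Z$ and $k\ge1$, then*
$$\lambda_N(a)-\lambda_*=T_a(h)+\frac{2\pi|\ell_a(h)|^2}{|\log\kappa(a)|+\rho(\lambda_*)}+O(|a|^{2k+1}).$$

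*(iii) If $S\in\mathbb Z$ and $u(0)\neq0$, then*
$$\lambda_N(a)=\Phi\big(1/|\log\kappa(a)|\big)+O(|a|).$$
*Here $\Phi$ is independent of the poles and fluxes. It is the analytic solution near $t=0$ of*
$$\Phi(t)=\lambda_*+\frac{2\pi|u(0)|^2\,t}{1+t\rho(\Phi(t))}.$$

Since $\Phi(t)=\lambda_*+2\pi|u(0)|^2(t-\rho(\lambda_*)t^2+\cdots)$, part (iii) contains (1). The remainders are additive, so for configurations where the main term is smaller than the remainder, the theorem gives only an upper bound.

**Theorem 2.** *Fix a configuration $b$. For small $\varepsilon>0$, the coefficients of the polynomial $\prod_{i=0}^{m-1}(\lambda-\lambda_{N+i}(\varepsilon b))$ are convergent power series in*

* *$\varepsilon^{2\nu}$, $\varepsilon$, $\varepsilon^{2-2\nu}$, if $\nu=S-\lfloor S\rfloor\neq0$;*
* *$\varepsilon$, $\varepsilon^2\log\varepsilon$, $1/\log\varepsilon$, if $S\in\mathbb Z$.*

*In particular, if $\lambda_*$ is simple, then $\lambda_N(\varepsilon b)$ is itself such a series. If moreover $S\in\frac12+\mathbb Z$, it extends analytically across $\varepsilon=0$.*

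For the next theorem, choose an orthonormal basis $u_1,\dots,u_m$ of $E$ with orders $k_1\le\dots\le k_m$ and linearly independent leading terms $h_i$. Such a basis is obtained by taking successive orthogonal complements in the filtration by order. At most one $k_i$ is zero.

**Theorem 3.** *Fix a configuration $b$.*

*(i) If $k_1=0$, then $\lambda_{N+m-1}(\varepsilon b)-\lambda_*\sim2\pi|u_1(0)|^2/|\log\varepsilon|$.*

*(ii) Let $k>0$ be one of the $k_i$. Let $T_{\le k}$ and $T_{<k}$ be the matrices $(T_b(h_i,h_j))$ over the indices with orders in $(0,k]$ and $(0,k)$, respectively. Suppose $T_{<k}$ is invertible or empty. If $\sigma\neq0$ is an eigenvalue of multiplicity $d$ of its Schur complement in $T_{\le k}$, then exactly $d$ eigenvalues satisfy*
$$\lambda_j(\varepsilon b)-\lambda_*\sim\sigma\varepsilon^{2k}.$$

### 2.4 Two consequences

Define polynomials $q_l,p_l$ in $a$, equal to zero for $l<0$, by
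$$\sum_lq_lt^l=\prod_j(1-a_jt)^{-\alpha_j},\qquad \sum_lp_lt^l=\prod_j(1-a_jt)^{\alpha_j-1}.$$

**Corollary 4.** *Let $n=2$, $\alpha_1=\alpha$, $\alpha_2=1-\alpha$, and $\Psi=\Gamma'/\Gamma$. Then*
$$\kappa(a)=|a_1-a_2|\exp\Big(\tfrac12\Psi(\alpha)+\tfrac12\Psi(1-\alpha)-\Psi(1)\Big).$$
*For $h=\operatorname{Re}(Bz^k)$ with $k\ge1$,*
$$T_a(h)=\pi k\operatorname{Re}\big(B^2(p_kq_k-a_1a_2\,p_{k-1}q_{k-1})\big),\qquad \ell_a(h)=\tfrac12\big(Bq_k+\overline{Bp_k}\big).$$
*In particular, take $\alpha=\frac12$ and $a=(\varepsilon,-\varepsilon)$, as in (1). Then $\kappa=\varepsilon/2$. If $\lambda_*$ is simple and its normalized eigenfunction has leading term $\beta r^k\sin(\vartheta-k\theta)$, with $\beta\in\mathbb R$ and $k\geq1$, then*
$$\lambda_N(a)-\lambda_*=\pi w_k^2\beta^2\varepsilon^{2k}\left(-k\cos2\vartheta+\frac{(1+(-1)^k)\sin^2\vartheta}{\log(2/\varepsilon)+\rho(\lambda_*)}\right)+O(\varepsilon^{2k+1}),\tag{5}$$
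*where $w_k=4^{-j}\binom{2j}{j}$ with $j=\lfloor k/2\rfloor$.*

The previously treated directions are $\vartheta=0,\pi/2$. These are the only ones occurring in the symmetric setting of [AFHL, AFL2], where $u$ is even or odd under the reflection. For even $k$ and $\vartheta=\pi/4$, formula (5) exhibits the new rate $\varepsilon^{2k}/|\log\varepsilon|$. I claim no novelty for the two-pole digamma constant by itself; compare the s-wave amplitude in [BMO].

If $2S\notin\mathbb Z$, a leading term is holomorphic or antiholomorphic. By conjugation it suffices to consider the first case.

**Corollary 5.** *Let $2S\notin\mathbb Z$.*

*(i) For $0<k\in S+\mathbb Z$,*
$$T_a(z^k)=4\pi^2\,v^*\mathsf G^{-1}v\ge0,\qquad v_l=q_{k-S+1+l},\qquad \mathsf G_{ll'}=\int_{\mathbb C}\frac{z^l\bar z^{l'}}{|\Pi|^2},$$
*where $0\le l,l'<S-1$. It vanishes if and only if $q_l=0$ for all integers $l\in(k-S,k)$. In particular, it is positive for every configuration if $k<S$, and identically zero if $S<1$.*

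*(ii) If $S<\frac12$ and $\lambda_*$ is simple, with normalized eigenfunction (2), then*
$$\lambda_N(a)-\lambda_*=8\pi(1-S)\operatorname{Re}\Big(c_S\bar c_{S-1}\sum_j\alpha_ja_j\Big)+|c_{S-1}|^2\,T_a(\bar z^{1-S})+O(|a|^2).$$

## 3. Harmonic sections

A section $v$ has *finite energy* if $v,\nabla v\in L^2$, the gradient being taken off the poles. Sections vanishing near the poles are dense among those of finite energy. At a pole of non-integer flux, this follows by a cutoff from the local Hardy inequality $\int|v|^2|z-a_j|^{-2}\le C\int|\nabla v|^2$ of [LW]. For $H_0$ with $S\in\mathbb Z$, it holds because a point has zero capacity.

Thus the form domain $\mathcal H_a$ consists of the finite-energy sections satisfying the Dirichlet condition on $\partial\Omega$, and Green's formula has no contribution from the poles. "Solution" and "harmonic" will always include locally finite energy.

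Let $\mathcal X$ be the space of series $\phi=\sum\phi_\mu e_\mu$ with $\sum(1+|\mu|)|\phi_\mu|^2<\infty$. Let $\mathcal X'$ be its antidual under $\langle\psi,\phi\rangle=2\pi\sum\psi_\mu\bar\phi_\mu$. The trace $\gamma_rv=v(r,\cdot)$ takes values in $\mathcal X$. Put $Ke_\mu=|\mu|e_\mu$, and let $P_+,P_-,P_0$ be the projections onto the modes with $\mu>0$, $\mu<0$, $\mu=0$.

Let $b$ be a configuration with $|b|\le\frac12$, or the single pole $0$. Denote by $\mathcal N_b(\zeta):\mathcal X\to\mathcal X'$ the Dirichlet-to-Neumann map of $-\Delta-\zeta$ on $b$-sections in $D_1$.

**Lemma 6.** *The map $\mathcal N_b(\zeta)$ is holomorphic and bounded on $|\zeta|\le2$, uniformly in $b$. It is self-adjoint for real $\zeta$, with $\mathcal N_b(0)\ge0$ and $\mathcal N_0(0)=K$. For every configuration $b$, the operator $\mathcal N_b(0)+K$ is invertible.*

*Proof.* There is a bounded extension operator from $\mathcal X$ to sections supported in $r\ge\frac34$, independent of $b$. Since $|\nabla|v||\le|\nabla v|$, sections with zero trace satisfy $\int_{D_1}|\nabla v|^2\ge5\int_{D_1}|v|^2$. Lax–Milgram therefore gives a solution operator that is holomorphic and uniformly bounded for $|\zeta|\le2$. All assertions but the last follow from
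$$\langle\mathcal N_b(\zeta)\phi,\phi'\rangle=\int_{D_1}(\nabla V\cdot\nabla\bar V'-\zeta V\bar V'),$$
where $V$ is the solution with trace $\phi$ and $V'$ is any extension of $\phi'$.

The operator $\mathcal N_b(0)+K+P_0$ is coercive, so $\mathcal N_b(0)+K$ is Fredholm of index zero. An element of its kernel has a harmonic extension with zero gradient. That extension vanishes, because the monodromy about $b_1$ is nontrivial. ∎

**Proposition 7.** *(i) For each harmonic polynomial $h$, there is a unique harmonic $a$-section $V_h$ on $\mathbb C$ with $V_h-h$ bounded at infinity. For $r>|a|$,*
$$V_h=h-\ell_a(h)+\sum_{\mu\ne0}d_\mu(h)r^{-|\mu|}e_\mu,$$
*where $\ell_a$ is omitted if $S\notin\mathbb Z$. The form*
$$T_a(h,h')=-4\pi\sum_{\mu\neq0}|\mu|\,d_\mu(h)\,\bar c'_\mu\tag{6}$$
*is Hermitian, and its quadratic form is (3).*

*(ii) If $S\in\mathbb Z$, there is a unique harmonic $a$-section $U$ on $\mathbb C$ with $U-\log r$ bounded at infinity. It satisfies $2\partial U=\xi_\infty$, $2\partial\bar U=\eta_\infty$, and*
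$$U=\log\frac r{\kappa(a)}+\sum_{\mu\neq0}d_\mu(U)r^{-|\mu|}e_\mu\qquad(r>|a|).$$
*Moreover $\kappa(a)\le|a|$, and*
$$\overline{\ell_a(h)}=\bar c_0-2\sum_{\mu\ne0}|\mu|\,d_\mu(U)\,\bar c_\mu.\tag{7}$$

Part (ii) shows that $\log\kappa(a)$ is the constant $C_{\vec A}$ of [CDY].

*Proof.* **Existence and uniqueness.** By scaling, assume $|a|\le\frac12$. Extend $\psi\in\mathcal X$ harmonically into $D_1$. Outside $D_1$, take $h$ plus the bounded harmonic extension of $\psi-\gamma_1h$. The normal derivatives match exactly when $(\mathcal N_a(0)+K)\psi=2K\gamma_1h$. For $U$, the condition is $(\mathcal N_a(0)+K)\psi=1$. Both equations are uniquely solvable by Lemma 6. Note that $V_h=0$ for constant $h$.

Green's formula for $V_h,V_{h'}$ on a large disc gives $\sum|\mu|d_\mu(h)\bar c'_\mu=\sum|\mu|c_\mu\overline{d_\mu(h')}$. Thus (6) is Hermitian and does not depend on the constant terms of $h,h'$.

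**Structure of the derivatives.** Let $V$ be $V_h$ or $U$. Near $a_j$, separation of variables gives
$$V=(z-a_j)^{\alpha_j}F_1+\overline{(z-a_j)^{1-\alpha_j}F_2}$$
with $F_1,F_2$ holomorphic. Hence $\tilde\Pi\,\partial V$ and $\Pi\,\partial\bar V$ are single-valued and entire. By their growth they are polynomials.

For any $\eta=Q/\Pi$ and $\xi=P/\tilde\Pi$, the products $V\eta$ and $V\bar\xi$ are single-valued and are $o(|z-a_j|^{-1})$ at each pole. Stokes' formula gives
$$\int_{D_R}\eta\,\bar\partial V=\frac1{2i}\oint_{|z|=R}V\eta\,dz,\qquad \int_{D_R}\bar\xi\,\partial V=-\frac1{2i}\oint_{|z|=R}V\bar\xi\,d\bar z.\tag{8}$$

**Diagonal terms of (3).** At infinity,
$$\partial\bar V_f=-\sum_{\mu>0}\mu\,\overline{d_\mu(f)}\,z^{-\mu-1}=o(1/z),$$
so $\partial\bar V_f\in\mathcal B$. For $\eta\in\mathcal B$, the first identity in (8) gives $\int_{\mathbb C}\eta\,\bar\partial V_f=\pi\operatorname{res}(f\eta)$, because $(V_f-f)\eta=o(1/r)$. Hence $\partial\bar V_f=\eta_f$. By (6),
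$$T_a(f,f)=4\pi\,\overline{\operatorname{res}(f\eta_f)}=4\|\eta_f\|^2.$$
Conjugation interchanges $\Pi$ and $\tilde\Pi$, so likewise $T_a(\bar g,\bar g)=4\|\xi_g\|^2$.

**The mixed term.** At infinity,
$$\partial V_f=f'-\sum_{\mu<0}|\mu|d_\mu(f)z^{-|\mu|-1}.$$
Since $\operatorname{res}(gf')=0$, this gives $T_a(f,\bar g)=4\pi\operatorname{res}(g\,\partial V_f)$. Both $\partial V_f$ and $\omega_f$ equal $f'+o(1/z)$, so $\partial V_f-\omega_f\in\tilde{\mathcal B}$.

For $\xi\in\tilde{\mathcal B}$, the form $f\bar\xi\,d\bar z$ on a large circle has only positive integer frequencies, so its integral is zero. The second identity in (8) then gives $\int_{D_R}\bar\xi\,\partial V_f\to0$. Therefore
$$\pi\operatorname{res}\big(g(\partial V_f-\omega_f)\big)=\int_{\mathbb C}(\partial V_f-\omega_f)\bar\xi_g=-\lim_{R\to\infty}\int_{D_R}\omega_f\bar\xi_g.$$
This proves (3), including the existence of the limit.

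**Integer total flux.** Let $C$ be the constant term of $U-\log r$. For $r>|a|$, Green's formula gives
$$0\le\int_{D_r}|\nabla U|^2=2\pi(\log r+\bar C)-2\pi\sum_{\mu\ne0}|\mu||d_\mu(U)|^2r^{-2|\mu|}.$$
Thus $C$ is real and $e^{-C}\le|a|$.

We have $2\partial\bar U=z^{-1}+O(z^{-2})$. By (8), it is orthogonal to $\mathcal B$, whose elements are $O(z^{-2})$. Hence $2\partial\bar U=\eta_\infty$, and likewise $2\partial U=\xi_\infty$. Inserting the expansions of these derivatives in (4) gives (7).

Taking $V=U$ and $\eta=\eta_\infty$ in (8) gives
$$\int_{D_R}|\eta_\infty|^2=2\pi(\log R+C)+o(1),$$
so $C=-\log\kappa(a)$.

Finally take $V=V_f$ and $\eta=\eta_\infty$ in (8). The left side tends to $\int\eta_\infty\bar\eta_f=0$. So the constant term of $V_f$ is $-\operatorname{res}(f\eta_\infty)=-\ell_a(f)$. Conjugation handles $\bar g$, and $V_{c_0}=0$ handles constants. ∎

## 4. Reduction to the eigenspace

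After a dilation we may assume $\overline{D_1}\subset\Omega$ and $\lambda_*<1$. The quantity $\rho(\lambda)-\log\kappa(a)$ is invariant under dilations. Choose $\delta>0$ so that the disc $|\lambda-\lambda_*|\le2\delta$ lies in $|\lambda|<1$ and contains no other eigenvalue of $H_0$.

In this section $\varepsilon$ is small, $|a|\le\varepsilon/2$, $b=a/\varepsilon$, $L=\log(1/\varepsilon)$, and $|\lambda-\lambda_*|\le\delta$. All estimates are uniform in $a$ and $\lambda$. Define
$$W=\mathcal N_b(\varepsilon^2\lambda)-\mathcal N_0(\varepsilon^2\lambda),\qquad W^0=\mathcal N_b(0)-K,$$
$$G=\gamma_\varepsilon R^\perp(\lambda)\gamma_\varepsilon^*,\qquad G^0e_\mu=\begin{cases}(2|\mu|)^{-1}e_\mu,&\mu\ne0,\\ (L+\rho(\lambda))e_0,&\mu=0.\end{cases}$$
Here $W,W^0:\mathcal X\to\mathcal X'$ and $G,G^0:\mathcal X'\to\mathcal X$. Lemma 6 gives $W=O(1)$ and $W-W^0=O(\varepsilon^2)$.

For $s\ge0$ and $|\zeta|\le2$ we have $|\mathcal J_s(\zeta)-1|\le e^{1/2}-1<1$. So we may define
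$$J(\lambda)e_\mu=\varepsilon^{|\mu|}\frac{\mathcal J_{|\mu|}(\varepsilon^2\lambda)}{\mathcal J_{|\mu|}(\lambda)}e_\mu.$$
Every $0$-section solving $-\Delta v=\lambda v$ in $D_1$ satisfies $\gamma_\varepsilon v=J(\lambda)\gamma_1v$. Distinct values of $|\mu|$ differ by at least $\tau$. Hence, if $u\in E$ has order $k$ and leading term $h$,
$$\gamma_\varepsilon u=J(\lambda_*)\gamma_1u=\gamma_\varepsilon h+O(\varepsilon^{k+\tau})\quad\text{in }\mathcal X.\tag{9}$$

**Lemma 8.** *(i) Let $\nu=S-\lfloor S\rfloor\ne0$, $x=\varepsilon^\nu$ and $y=\varepsilon^{1-\nu}$. Then $J$ and $G$ are given by holomorphic functions of $(x,y,\lambda)$ for small $(x,y)$. In $(x,y)$, $J$ is odd and $G$ is even. With $\Sigma=xP_++yP_-$,*
$$G-G^0=\Sigma\,O(1)\,\Sigma.$$

*(ii) Let $S\in\mathbb Z$. Then $J$ and $G^\flat=G-LP_0$ are given by holomorphic functions of $(\varepsilon,\varepsilon^2L,\lambda)$ for small values of the first two variables. At $(0,0,\lambda)$ they equal $P_0/\mathcal J_0(\lambda)$ and $G^0-LP_0$, respectively.*

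*In both cases, $G-G^0=O(\varepsilon^\tau)$.*

*Proof.* Let $R(\lambda)$ and $R_D(\lambda)$ be the Dirichlet resolvents on $0$-sections in $\Omega$ and in $D_1$. Put $\mathcal C=\gamma_1R\gamma_1^*$ and $F=\gamma_\varepsilon R_D\gamma_\varepsilon^*$.

The section $R\gamma_1^*\psi$ solves the homogeneous equation in $D_1$, so $\gamma_\varepsilon R\gamma_1^*=J\mathcal C$. Taking adjoints at $\bar\lambda$ gives $\gamma_1R\gamma_\varepsilon^*=\mathcal CJ$. The section $(R-R_D)\gamma_\varepsilon^*\psi$ also solves the homogeneous equation in $D_1$. Hence $\gamma_\varepsilon R\gamma_\varepsilon^*=F+J\mathcal CJ$. Removing the pole at $\lambda_*$ by Cauchy's formula gives
$$G(\lambda)=F(\lambda)+\frac1{2\pi i}\oint_{|w-\lambda_*|=2\delta}\frac{J(w)\mathcal C(w)J(w)}{w-\lambda}\,dw,\tag{10}$$
where $\mathcal C$ is independent of $\varepsilon$.

The operator $F$ is diagonal. Write $\mathcal J_s(\zeta)^{-2}=\sum_l\beta_{s,l}\zeta^l$. Then $\beta_{s,0}=1$, and Cauchy's estimate gives $|\beta_{s,l}|\le C2^{-l}$ uniformly in $s$. The radial Green function shows that the entry of $F$ for $|\mu|=s$ is
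$$\begin{aligned}F_s&=\varepsilon^{2s}\mathcal J_s(\varepsilon^2\lambda)^2\int_\varepsilon^1\frac{dr}{r^{2s+1}\mathcal J_s(\lambda r^2)^2}\\&=\mathcal J_s(\varepsilon^2\lambda)^2\sum_{l\ge0}\beta_{s,l}\lambda^l\,\frac{\varepsilon^{2l}-\varepsilon^{2s}}{2(s-l)}.\end{aligned}\tag{11}$$
For $l=s$, the last quotient means $\varepsilon^{2s}L$. For $l\neq s$, the numbers $|s-l|$ are bounded away from zero, so $(1+s)/|s-l|\le C(1+l)$.

In case (i), $\varepsilon=xy$. Also $\varepsilon^{|\mu|}$ is $x$ (for $\mu>0$) or $y$ (for $\mu<0$) times a nonnegative integer power of $xy$. Thus the entries of $J$ and the numbers $(1+s)F_s$ are uniformly bounded holomorphic functions of $(x,y,\lambda)$ with the required parity. Diagonal operators with such entries are holomorphic in norm. Moreover $J=\Sigma\,O(1)=O(1)\,\Sigma$, and
$$(1+s)\big(F_s-\tfrac1{2s}\big)=O(\varepsilon^{2s}+\varepsilon^2).$$
Together with (10), this proves (i).

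In case (ii), write $\varepsilon^{2s}L=\varepsilon^{2s-2}(\varepsilon^2L)$ for $s\ge1$. For $s=0$, write
$$\mathcal J_0(\varepsilon^2\lambda)^2L=L+(\varepsilon^2L)\,\frac{\mathcal J_0(\varepsilon^2\lambda)^2-1}{\varepsilon^2}.$$
Holomorphy follows as before. At $(0,0,\lambda)$, formulas (10) and (11) show that $G^\flat$ is diagonal, with entries $1/(2|\mu|)$ for $\mu\ne0$. The $(0,0)$ entry of $G$ is the mean of $2\pi R^\perp(\lambda;z,w)$ over $|z|=|w|=\varepsilon$, which is $L+\rho(\lambda)+o(1)$. This identifies the remaining entry. ∎

For the rest of this section, $\lambda$ is real.

**Lemma 9.** *For small $\varepsilon$ and $t\in[0,1]$, the operators $1+tGW$ and $1+tG^0W^0$ have inverses of norm $O(L)$. The self-adjoint operators*
$$X=W(1+GW)^{-1},\qquad X^0=W^0(1+G^0W^0)^{-1}$$
*satisfy $X^0=O(1)$ and $X-X^0=O(\varepsilon^\tau)$. For harmonic polynomials $h,h'$,*
$$\langle X^0\gamma_\varepsilon h,\gamma_\varepsilon h'\rangle=T_a(h,h')+\frac{2\pi\,\ell_a(h)\overline{\ell_a(h')}}{\rho(\lambda)-\log\kappa(a)},\tag{12}$$
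*where the last term is omitted if $S\notin\mathbb Z$.*

*Proof.* Put $Z=(G^0)^{-1}=2K+(L+\rho)^{-1}P_0$. Since $W^0\ge-K$,
$$Z+tW^0\ge K+(L+\rho)^{-1}P_0.$$
Therefore $(1+tG^0W^0)^{-1}=(Z+tW^0)^{-1}Z=O(L)$. Since $GW-G^0W^0=O(\varepsilon^\tau)$, a Neumann series gives the same bound for $(1+tGW)^{-1}$.

Completing the square gives
$$\langle X^0\phi,\phi\rangle=\min_\psi\big\{\langle Z(\psi-\phi),\psi-\phi\rangle+\langle W^0\psi,\psi\rangle\big\}.$$
Taking $\psi=\phi$ gives $X^0\le W^0$. The inequalities $Z\ge2K$ and $W^0\ge-K$ give $X^0\ge-2K$. Thus $X^0=O(1)$.

Since also $X=(1+WG)^{-1}W$, direct multiplication gives
$$X-X^0=(1+WG)^{-1}(W-W^0)(1+G^0W^0)^{-1}-X(G-G^0)X^0.\tag{13}$$
Hence $\|X-X^0\|\le C\varepsilon^2L^2+C\varepsilon^\tau\|X\|$, which implies $X-X^0=O(\varepsilon^\tau)$.

To prove (12), put $A=\ell_a(h)/(\rho(\lambda)-\log\kappa(a))$ if $S\in\mathbb Z$. The denominator is at least $L+\rho>0$. If $S\notin\mathbb Z$, omit all terms containing $A$. Let
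$$V=V_h+AU,\qquad \psi=\gamma_\varepsilon V,\qquad d_\mu=d_\mu(h)+Ad_\mu(U).$$
Since $V$ is harmonic, $\mathcal N_b(0)\psi=\gamma_\varepsilon(r\partial_rV)$. Proposition 7 gives
$$\psi=\gamma_\varepsilon h-A(L+\rho)+\sum_{\mu\ne0}d_\mu\varepsilon^{-|\mu|}e_\mu,\qquad W^0\psi=A-2\sum_{\mu\ne0}|\mu|d_\mu\varepsilon^{-|\mu|}e_\mu.$$
Thus $(1+G^0W^0)\psi=\gamma_\varepsilon h$, and so $X^0\gamma_\varepsilon h=W^0\psi$. Pairing with $\gamma_\varepsilon h'$ and using (6) and (7) gives (12). ∎

Define the Hermitian $m\times m$ matrix $M_{ij}(\lambda)=\langle X\gamma_\varepsilon u_i,\gamma_\varepsilon u_j\rangle$. By (9) and Lemma 9, $M_{ij}=O(\varepsilon^{k_i+k_j})$ and
$$M_{ij}(\lambda)=T_a(h_i,h_j)+\frac{2\pi\,\ell_a(h_i)\overline{\ell_a(h_j)}}{\rho(\lambda)-\log\kappa(a)}+O(\varepsilon^{k_i+k_j+\tau}).\tag{14}$$
An entry with $k_i=k_j=0$ is $O(1/L)$. Hence $M\to0$ uniformly.

The *index* of a Hermitian form is the maximal dimension of a subspace on which it is negative definite. Its *nullity* is the dimension of its kernel.

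**Proposition 10.** *For small $\varepsilon$, the number of eigenvalues of $H_a$ below $\lambda$ is*
$$N-1+\operatorname{index}\big(M(\lambda)-(\lambda-\lambda_*)\big).$$
*The multiplicity of $\lambda$ as an eigenvalue of $H_a$ is the nullity of the same matrix. Consequently, for $1\le i\le m$, the eigenvalue $\lambda=\lambda_{N+i-1}(a)$ tends to $\lambda_*$, and $\lambda-\lambda_*$ is the $i$-th eigenvalue of $M(\lambda)$.*

*Proof.* We must find the index and nullity of $\mathfrak q_a[v]=\int_\Omega(|\nabla v|^2-\lambda|v|^2)$ on $\mathcal H_a$.

This space is the $\mathfrak q_a$-orthogonal direct sum of the sections vanishing outside $D_\varepsilon$ and the sections solving $-\Delta v=\lambda v$ in $D_\varepsilon$. The form is positive definite on the first summand. The second summand is parametrized by restrictions to $\Omega\setminus D_\varepsilon$, and on it the form is
$$\int_{\Omega\setminus D_\varepsilon}(|\nabla v|^2-\lambda|v|^2)+\langle\mathcal N_b(\varepsilon^2\lambda)\gamma_\varepsilon v,\gamma_\varepsilon v\rangle.$$
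The same decomposition of $\mathcal H_0$, applied to
$$\tilde{\mathfrak q}[v]=\mathfrak q_0[v]+\langle W\gamma_\varepsilon v,\gamma_\varepsilon v\rangle,$$
gives a positive definite summand and the same exterior form. So $\mathfrak q_a$ and $\tilde{\mathfrak q}$ have the same index and nullity.

Now split $\mathcal H_0=E\oplus E^\perp$. The operator $B$ representing $\mathfrak q_0$ on $E^\perp$ is invertible, with index $N-1$ and inverse $R^\perp(\lambda)$. For $0\le t\le1$, the operator $B+t\gamma_\varepsilon^*W\gamma_\varepsilon$ on $E^\perp$ is invertible, because $1+tGW$ is. The index is constant along this continuous path of invertible self-adjoint operators. Thus $\tilde{\mathfrak q}|_{E^\perp}$ is invertible with index $N-1$.

We have $\gamma_\varepsilon(B+\gamma_\varepsilon^*W\gamma_\varepsilon)^{-1}\gamma_\varepsilon^*=(1+GW)^{-1}G$ and $W-W(1+GW)^{-1}GW=X$. Therefore the Schur complement of $\tilde{\mathfrak q}$ on $E$ is $M(\lambda)-(\lambda-\lambda_*)$. This proves the two counting statements.

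Applying them at fixed points on either side of $\lambda_*$, and using $M\to0$, gives the convergence. Applying them at $\lambda=\lambda_{N+i-1}(a)$ shows that $M(\lambda)$ has at most $i-1$ eigenvalues below $\lambda-\lambda_*$, and at least $i$ not exceeding it. ∎

## 5. Proofs of the theorems

**Proof of Theorem 1.** Take $\varepsilon=2|a|$ and $\lambda=\lambda_N(a)$. Proposition 10 gives $\lambda-\lambda_*=M(\lambda)$, so (i) follows from (14).

In case (ii), $\lambda-\lambda_*=O(\varepsilon^{2k})=O(\varepsilon^2)$. The algebraic identity (13), applied to $X^0$ at two values of the spectral parameter, gives
$$X^0(\lambda)-X^0(\lambda_*)=-(\rho(\lambda)-\rho(\lambda_*))\,X^0(\lambda)P_0X^0(\lambda_*)=O(\varepsilon^2).$$
So replacing $\rho(\lambda)$ by $\rho(\lambda_*)$ in (14) costs $O(\varepsilon^{2k+2})$.

In case (iii), $h=u(0)$, $T_a(h)=0$ and $\ell_a(h)=u(0)$. With $t=1/|\log\kappa(a)|$, formula (14) gives
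$$\lambda=\lambda_*+\frac{2\pi|u(0)|^2t}{1+t\rho(\lambda)}+O(|a|).$$
This relation is unchanged by undoing the dilation of Section 4. The fraction has Lipschitz constant $O(t^2)$ in $\lambda$. Subtracting the equation for $\Phi(t)$ gives $\lambda-\Phi(t)=O(|a|)$. ∎

**Proof of Theorem 2.** Replacing $\varepsilon$ by a constant multiple is a holomorphic change of the listed variables, so we may assume $|b|\le\frac12$. Put $a=\varepsilon b$. Then $W$ is holomorphic in $\varepsilon^2\lambda$, and
$$M_{ij}=\langle J(\lambda_*)XJ(\lambda_*)\gamma_1u_i,\gamma_1u_j\rangle.$$

Suppose $S\notin\mathbb Z$. At $x=y=0$,
$$1+GW=(2K)^{-1}(\mathcal N_b(0)+K),$$
which is invertible by Lemma 6. By Lemma 8, $M$ is therefore holomorphic in $(x,y,\lambda)$ near $(0,0,\lambda_*)$. It is even in $(x,y)$ and vanishes at $x=y=0$.

Suppose $S\in\mathbb Z$. Put $t=1/L$ and $\Theta=1-P_0+tP_0$. The operator
$$\Theta(1+GW)=\Theta+(P_0+\Theta G^\flat)W$$
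is holomorphic in $(\varepsilon,\varepsilon^2L,t,\lambda)$. At $(0,0,0,\lambda)$ it equals $(2K+P_0)^{-1}(\mathcal N_b(0)+K)$, which is invertible. Hence $X=W[\Theta(1+GW)]^{-1}\Theta$ and $M$ are holomorphic near $(0,0,0,\lambda_*)$. At $(0,0,0,\lambda)$ we have $\Theta J(\lambda_*)=0$, so $M=0$.

In either case, $\det(\lambda-\lambda_*-M)$ is holomorphic and reduces to $(\lambda-\lambda_*)^m$ when the small variables vanish. By the Weierstrass preparation theorem, it is a nonvanishing function times a unique monic polynomial of degree $m$ in $\lambda$ with holomorphic coefficients.

By Proposition 10, each of the $m$ eigenvalues near $\lambda_*$ is a zero of the determinant, of order at least its multiplicity. So this polynomial is $\prod_i(\lambda-\lambda_{N+i}(\varepsilon b))$. In the non-integer case, uniqueness makes its coefficients even in $(x,y)$. They are then convergent series in $x^2,xy,y^2$. ∎

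**Proof of Theorem 3.** Again we may assume $|b|\le\frac12$.

If $k_1=0$, then (14) gives $LM(\lambda)\to\operatorname{diag}(2\pi|u_1(0)|^2,0,\dots,0)$, uniformly in $\lambda$. Proposition 10 gives (i).

For (ii), fix $s\neq0$ and put $\lambda=\lambda_*+s\varepsilon^{2k}$. In $M(\lambda)-s\varepsilon^{2k}$, divide the $i$-th row and column by $\varepsilon^{\min(k_i,k)}$ if $k_i>0$, and by $L^{-1/2}$ if $k_i=0$. This preserves the index. By (14), the resulting matrix converges to
$$\big(2\pi|u_1(0)|^2\big)\ \oplus\ (T_{\le k}-sI_k)\ \oplus\ (-sI).$$
The first block is present only if $k_1=0$. The matrix $I_k$ projects onto the indices of order $k$, and the last block corresponds to the orders greater than $k$.

For $s=\sigma\pm\delta'$ with small $\delta'>0$, this limit is invertible. Taking the Schur complement of $T_{<k}$ shows that its index is some number $i_0$ at $\sigma-\delta'$ and $i_0+d$ at $\sigma+\delta'$, with $i_0$ independent of $\delta'$. By Proposition 10, for small $\varepsilon$ the eigenvalues in $\lambda_*+\varepsilon^{2k}[\sigma-\delta',\sigma+\delta')$ are exactly those numbered $N+i_0,\dots,N+i_0+d-1$. Since $\delta'$ is arbitrarily small, (ii) follows. ∎

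## 6. Proofs of the corollaries

**Proof of Corollary 4.** Here $\mathcal B=\tilde{\mathcal B}=0$, and
$$\eta_\infty=1/\Pi=\sum_lq_lz^{-l-1},\qquad \xi_\infty=1/\tilde\Pi=\sum_lp_lz^{-l-1}.$$
Since $f=g=Bz^k/2$, the formula for $\ell_a$ follows from (4).

To compute $\kappa$, we may take $a=(0,1)$ by translation, rotation and scaling. The classical Riesz composition formula states that, for $x,y>0$ with $x+y<1$,
$$\int_{\mathbb C}|z|^{2x-2}|z-1|^{2y-2}=\pi\frac{\Gamma(x)\Gamma(y)\Gamma(1-x-y)}{\Gamma(1-x)\Gamma(1-y)\Gamma(x+y)}.$$
Take $x=1-\alpha-t$ and $y=\alpha$, and let $t\downarrow0$. Subtracting $|z|^{-2-2t}\mathbf 1_{|z|>1}$ and using dominated convergence shows that the left side is $\pi/t-2\pi\log\kappa+o(1)$. The right side is
$$\pi/t-\pi\big(\Psi(\alpha)+\Psi(1-\alpha)-2\Psi(1)\big)+o(1).$$
This gives the formula for $\kappa$.

To compute $T_a$, let $p(t),q(t)$ be the generating functions of $p_l,q_l$. Put $\sigma=a_1+a_2$, $\varpi=a_1a_2$, and
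$$s(t)=\sum_js_jt^j=1/p(t)=(1-\sigma t+\varpi t^2)q(t).$$
Since $\tilde\Pi=z\,s(1/z)$,
$$\operatorname{res}(z^k\omega_{z^k})=k\sum_{j=0}^ks_jp_{2k-j}.$$
Logarithmic differentiation gives $(1-\sigma t+\varpi t^2)p'=(p_1-\varpi t)p$ and $s'=-(p_1-\varpi t)q$. Equivalently,
$$(l+1)p_{l+1}+\varpi lp_{l-1}=(\sigma l+p_1)p_l,\qquad js_j=-p_1q_{j-1}+\varpi q_{j-2}.$$
Set $Y_j=(2k-j)(q_jp_{2k-j}-\varpi q_{j-1}p_{2k-j-1})$, so that $Y_{-1}=0$. With $l=2k-j$, the recurrences give
$$Y_j-Y_{j-1}=p_l\big(lq_j-(\sigma l+p_1)q_{j-1}+(l+1)\varpi q_{j-2}\big)=(l+j)s_jp_l=2k\,s_jp_l.$$
Summing over $0\le j\le k$ yields
$$\operatorname{res}(z^k\omega_{z^k})=\tfrac k2(p_kq_k-\varpi p_{k-1}q_{k-1}).$$
The formula for $T_a$ now follows from (3).

Finally let $\alpha=\frac12$ and $a=(\varepsilon,-\varepsilon)$. Since $\Psi(\frac12)-\Psi(1)=-\log4$, we get $\kappa=\varepsilon/2$. Also $p(t)=q(t)=(1-\varepsilon^2t^2)^{-1/2}$ and $B=i\beta e^{-i\vartheta}$. Hence
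$$T_a(h)=-\pi kw_k^2\beta^2\varepsilon^{2k}\cos2\vartheta.$$
Moreover $\ell_a(h)=\beta w_k\varepsilon^k\sin\vartheta$ for even $k$, and $\ell_a(h)=0$ for odd $k$. Theorem 1(ii) gives (5). ∎

**Proof of Corollary 5.** (i) By (3), $T_a(z^k)$ is $4\pi^2$ times the squared norm of the functional $\eta\mapsto\operatorname{res}(z^k\eta)$ on $\mathcal B$. The basis $z^l/\Pi$ has Gram matrix $\mathsf G$, and $\operatorname{res}(z^{k+l}/\Pi)=v_l$. This proves the formula and the vanishing criterion. If $k<S$, one entry of $v$ is $q_0=1$. If $S<1$, then $\mathcal B=0$.

(ii) Take $\varepsilon=2|a|$ and $\Sigma=\varepsilon^SP_++\varepsilon^{1-S}P_-$. Put $Y=\Sigma X\Sigma$ and $Y^0=\Sigma X^0\Sigma$. Since $\mathcal B=0$, formulas (3) and (12) give $P_+X^0P_+=0$. As $S<\frac12$, it follows that $Y^0=O(\varepsilon)$.

By (13) and Lemma 8(i), $\|Y-Y^0\|\le C\varepsilon^2+C\varepsilon\|Y\|$. Hence $Y=O(\varepsilon)$ and $Y-Y^0=O(\varepsilon^2)$. Since
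$$\gamma_\varepsilon u=\Sigma\big(c_Se_S+c_{S-1}e_{S-1}+O(\varepsilon)\big),$$
Proposition 10 and (12) give
$$\lambda_N(a)-\lambda_*=T_a(c_Sz^S+c_{S-1}\bar z^{1-S})+O(\varepsilon^2).$$
By uniqueness in Proposition 7,
$$V_{z^S}=\Pi=z^S-\Big(\sum_j\alpha_ja_j\Big)z^{S-1}+\cdots.$$
So (6) gives $T_a(z^S,\bar z^{1-S})=4\pi(1-S)\sum_j\alpha_ja_j$. Together with $T_a(z^S)=0$, this proves the formula. ∎

## References

[AC] Y. Aharonov, A. Casher, *Ground state of a spin-½ charged particle in a two-dimensional magnetic field*, Phys. Rev. A 19 (1979), 2461–2462.

[AF] L. Abatangelo, V. Felli, *Bifurcation of double eigenvalues for Aharonov–Bohm operators with a moving pole*, arXiv:2410.23917.

[AFHL] L. Abatangelo, V. Felli, L. Hillairet, C. Léna, *Spectral stability under removal of small capacity sets and applications to Aharonov–Bohm operators*, J. Spectr. Theory 9 (2019), 379–427.

[AFL1] L. Abatangelo, V. Felli, C. Léna, *On Aharonov–Bohm operators with two colliding poles*, Adv. Nonlinear Stud. 17 (2017), 283–296.

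[AFL2] L. Abatangelo, V. Felli, C. Léna, *Eigenvalue variation under moving mixed Dirichlet–Neumann boundary conditions and applications*, ESAIM Control Optim. Calc. Var. 26 (2020), Paper 39.

[ALM] L. Abatangelo, C. Léna, P. Musolino, *Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains*, J. Funct. Anal. 283 (2022).

[BMO] E. Bogomolny, S. Mashkevich, S. Ouvry, *Scattering on two Aharonov–Bohm vortices with opposite fluxes*, arXiv:1003.0294.

[Bo] E. Bogomolny, *Scattering on two Aharonov–Bohm vortices*, arXiv:1508.04616.

[CDY] T. J. Christiansen, K. Datchev, M. Yang, *Low energy resolvent asymptotics of the multipole Aharonov–Bohm Hamiltonian*, arXiv:2408.03233.

[DLM] M. Dalla Riva, M. Lanza de Cristoforis, P. Musolino, *Singularly Perturbed Boundary Value Problems*, Springer, 2021.

[DM] P. Deligne, G. D. Mostow, *Monodromy of hypergeometric functions and non-lattice integral monodromy*, Publ. Math. IHÉS 63 (1986), 5–89.

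[FNOS] V. Felli, B. Noris, R. Ognibene, G. Siclari, *Quantitative spectral stability for Aharonov–Bohm operators with many coalescing poles*, J. Eur. Math. Soc., doi:10.4171/JEMS/1632; arXiv:2306.05008.

[FNS] V. Felli, B. Noris, G. Siclari, *On Aharonov–Bohm operators with multiple colliding poles of any circulation*, arXiv:2406.09942.

[FRS] V. Felli, P. Roychowdhury, G. Siclari, *Magnetic Neumann problems with Aharonov–Bohm potentials: boundary asymptotics of eigenvalues and splitting phenomena*, arXiv:2602.14522.

[Le] C. Léna, *Eigenvalues variations for Aharonov–Bohm operators*, J. Math. Phys. 56 (2015), 011502.

[LW] A. Laptev, T. Weidl, *Hardy inequalities for magnetic Dirichlet forms*, Oper. Theory Adv. Appl. 108 (1999), 299–305.

[WHK] M. J. Ward, W. D. Henshaw, J. B. Keller, *Summing logarithmic expansions for singularly perturbed eigenvalue problems*, SIAM J. Appl. Math. 53 (1993), 799–828.
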